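\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\title{\bf Sharp ruin estimates for arbitrary real growth and safety loading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider Nyrhinen's model of an insurer exposed to inflation, investment
risk and random real growth. The order of the ruin probability has been known
when the business volume has a non-negative drift and the claim intensity can
exceed the level covered by the premium. We remove both restrictions. The ruin
probability is equivalent to $Cu^{-\kappa}$ or to
$Cu^{-\kappa}(\log u)^{-1/2}$, with $C>0$ and $\kappa$ explicit. For light
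tails there are two exceptional configurations. In these we find the exponent
and show that both forms can fail.
\end{abstract}

\section{Introduction}

Consider an insurer whose capital at the end of year $n$ is $U_n$, with
$U_0=u>0$, and let $T=\inf\{n\ge1:U_n<0\}$. Our subject is the decay of the ruin
probability $\Pp(T<\infty)$ as $u\to\infty$.

With risky investments and a fixed business volume, the decay is typically a
power of $u$, by the implicit renewal theory of Goldie (1991). See Nyrhinen
(2001), the survey of Paulsen (2008), and Promyslov (2026a,b) for recent results
on Sparre Andersen models. Daykin et al.\ (1994) describe real growth by
multiplying the volume each year by a factor $1+g$. The yearly results are then
no longer identically distributed, even after rescaling.

For this model, Nyrhinen (2010) obtained crude estimates and Nyrhinen (2016)
sharp ones. Let $A$ be the real discount factor, $q$ the short term fluctuation
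of the claim intensity and $s$ the safety loading. Theorem 3.2 of the latter
paper assumes $\E\log(1+g)\ge0$ and states that
\begin{equation}\label{old}
u^{\mathfrak r_1}\Pp(T<\infty)\to C,\qquad\text{where }\
\E\big((A(1+g))^{\mathfrak r_1}\big)=1 .
\end{equation}
The constant is positive if and only if $\Pp(q>1+s)>0$. So the order of the ruin
probability is left open when $q\le1+s$, which includes the basic case
$q\equiv1$. Decreasing volumes are treated in Theorem 3.3 of that paper, but
without premiums, and its hypotheses force $g<0$ in the present model.

We treat drifts of either sign and loadings $s\ge-1$ together. The exponent is
governed by the point $\theta_0$ at which $\E(1+g)^\theta$ is smallest. It can be
larger or smaller than $\mathfrak r_1$. A factor $(\log u)^{-1/2}$ appears on an
open set of parameters. For Pareto type claims, the exponent can depend jointly
on the claim tail and the economic factors.

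The method is Goldie's, applied to the capital and the volume together. A
two-dimensional implicit renewal argument with smooth test functions, also
leading to $(\log u)^{-1/2}$, was developed by Damek and Mentemeier (2025) for
joint extremes of diagonal affine recursions. Their additive terms are i.i.d.,
whereas the law of ours depends on the volume. The role of $\theta_0$ resembles
the division of subcritical branching processes in random environment into three
classes; see Geiger et al.\ (2003).

Section \ref{model} sets up the model, Section \ref{results} states the results,
and Section \ref{example} gives an example. All proofs are in Section
\ref{proofs}.

\section{The model}\label{model}

The model is that of Nyrhinen (2016, Section 3.2), with any $s\ge-1$.

\subparagraph*{Economic factors}
The rates of inflation, return and real growth in year $n$ are $i_n,r_n,g_n>-1$,
and $q_n>0$ is the structure variable. The sequences $\{(i_n,r_n)\}$, $\{g_n\}$
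and $\{q_n\}$ are i.i.d.\ and mutually independent. Together they form the
\emph{environment}. A symbol without its index denotes a generic copy. We assume
$\E q=1$ and $\Pp(g=0)<1$, and write $\bar q=\operatorname{ess\,sup}q$. Put
\begin{gather*}
J_n=1+i_n,\qquad A_n=\frac{1+i_n}{1+r_n},\qquad \Gamma_n=1+g_n,\qquad
D_n=A_n\Gamma_n,\\
\Pi_n=A_1\cdots A_n=e^{S_n},\qquad G_n=\Gamma_1\cdots\Gamma_n=e^{H_n}.
\end{gather*}

\subparagraph*{Claims and premiums}
Let $\X_1,\X_2,\dots$ be independent compound Poisson processes of unit rate,
independent of the environment. Their jumps are distributed as $Z>0$, with
$m_Z=\E Z<\infty$. Fix $\lambda>0$ and let $\ell=(1+s)\lambda m_Z$. In
inflation-free money, the claims of year $n$ total $\X_n(\lambda G_nq_n)$ and the
premium is $\ell G_n$. The value $s=-1$ describes a run-off company.

\subparagraph*{The capital}
The capital evolves by
\[
U_n=(1+r_n)\big(U_{n-1}+J_1\cdots J_n[\ell G_n-\X_n(\lambda G_nq_n)]\big).
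\]
We need to vary the volume $v>0$ of the first year. Write $v_k=vG_{k-1}$ and
\[
B_k(v)=J_k[\X_k(\lambda vq_k)-\ell v],\quad
Y_n(v)=\sum_{k=1}^n\Pi_{k-1}B_k(v_k),\quad R(v)=\sup_{n\ge0}Y_n(v).
\]
Let $\psi(u,v)=\Pp(R(v)>u)$. Discounting gives $\Pp(T<\infty)=\E\psi(u,\Gamma)$.
If $R'$ is defined like $R$ from the years $2,3,\dots$, then
\[
R(v)=\big(B_1(v)+A_1R'(v\Gamma_1)\big)^+.
\]
Finally, with $N_k=\X_k(\lambda v_kq_k)-\lambda m_Zv_kq_k$ we have
\begin{equation}\label{split}
Y_n(v)=\sum_{k=1}^n\Pi_{k-1}J_kN_k-vM_n,\quad
M_n=\lambda m_Z\sum_{k=1}^n\Pi_{k-1}G_{k-1}J_k(1+s-q_k).
\end{equation}

\section{Main results}\label{results}

\subsection{Background results}

A law is \emph{arithmetic} if it is carried by some $d\mathbb Z$, and
\emph{lattice} if it is carried by some $a+d\mathbb Z$. We use standard renewal
theory for random walks with positive drift (Feller 1971, Gut 2009) and the
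following two results.

\emph{The local limit theorem} (Stone 1965, Feller 1971). Let $X_n$ be a
non-lattice random walk with finite variance, and let $\mathfrak n_n$ be the
normal density with the mean and variance of $X_n$. For continuous $f$ of compact
support, $\E f(X_n-x)=\mathfrak n_n(x)\int f+o(n^{-1/2})$ uniformly in $x$. For
non-degenerate steps in $a+d\mathbb Z$, with $d$ maximal, $\int f$ is replaced by
$d\sum_kf(na+kd-x)$.

\emph{Large deviations} (Kl\"uppelberg and Mikosch 1997). If the tail of $Z$ is
regularly varying with index $-\beta<-1$, then for every $x>0$,
\begin{equation}\label{KM}
\Pp(\X(y)-m_Zy>xy)\sim y\,\Pp(Z>xy),\qquad y\to\infty .
\end{equation}

Let $\omega(x)$ be $1$, $\frac12$ or $0$ according as $x>0$, $x=0$ or $x<0$. Let
$\nu$ be Lebesgue measure if $H_1$ is non-arithmetic, and
$\nu=d\sum_k\delta_{kd}$ if $H_1$ is arithmetic with span $d$. Part (b) of the
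next lemma is a version of the planar renewal theorem of Stam (1969).

\begin{Lm}\label{ren}
Let $(X_n,H_n)$ be a planar random walk from the origin whose steps have a finite
moment generating function near the origin. Assume $\mu=\E X_1>0$ and
$\Pp(H_1=0)<1$. For measurable $F$ with $|F(x,y)|\le ce^{-\eps|x|}$, where
$\eps>0$, put
\[
\G(x,y)=\sum_{n\ge0}\E F(x-X_n,y+H_n).
\]
\emph{(a)} Suppose that $F(\cdot,y)$ tends locally uniformly to continuous
functions $F_\pm$ as $y\to\pm\infty$. Unless $F_+=F_-=0$, let $X_1$ be
non-arithmetic. Then $\G$ is bounded and
\[
\lim_{x\to\infty}\G(x,y)=\frac{\omega(\E H_1)}\mu\int F_+
+\frac{\omega(-\E H_1)}\mu\int F_- .
\]
\emph{(b)} Suppose that $X_1$ and $H_1$ are independent, $X_1$ is non-lattice and
$\E H_1=0$. Let $F$ be continuous with $|F(x,y)|\le ce^{-\eps|x|-\eps|y|}$. Then
$\sqrt x\,\G(x,y)$ is bounded on $\{x\ge0\}$, and for $y$ in the support of $\nu$,
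\[
\lim_{x\to\infty}\sqrt x\,\G(x,y)
=(2\pi\mu\,\E H_1^2)^{-1/2}\iint F(x',y')\,dx'\,\nu(dy').
\]
\end{Lm}

\subsection{Sharp estimates}

Write
\[
\Lambda_A(\alpha)=\log\E A^\alpha,\qquad\Lambda_g(\theta)=\log\E\Gamma^\theta,
\qquad\Lambda(\alpha,\theta)=\Lambda_A(\alpha)+\Lambda_g(\theta).
\]
Values at $\theta=\pm\infty$ are limits. Let $\theta_0\in[-\infty,\infty]$ be the
minimum point of $\Lambda_g$. It equals $-\infty$ if $g\ge0$ a.s., equals
$\infty$ if $g\le0$ a.s., and is real otherwise. Given $\sigma\in[0,\infty]$,
define
\begin{gather}
\Phi(\alpha)=\max\big\{\Lambda(\alpha,\theta_0\wedge1),\
\Lambda(\alpha,\theta_0\vee(\alpha-\sigma))\big\},\notag\\
\kappa=\sup\{\alpha>0:\Phi(\alpha)<0\},\qquad
\theta_-=\theta_0\wedge1,\qquad\theta_+=\theta_0\vee(\kappa-\sigma),\label{kappa}
\end{gather}
where $\sup\emptyset=0$. The two terms of $\Phi$ correspond to ruin at a small
and at a large volume $v$. Informally, at a small volume a claim occurs with
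probability of order $v$, and at a large volume a loss of order $v$ occurs with
probability of order $v^{-\sigma}$.

We call the model \emph{light-tailed} if $Z$, $q$, $J^{\pm1}$, $A^{\pm1}$ and
$\Gamma^{\pm1}$ have moments of all positive orders. We distinguish four cases.
\begin{itemize}
\item[(I)] $\bar q>1+s$. Here $\sigma=0$.
\item[(II)] $\bar q<1+s$. Here $\sigma=\infty$, and we require
$\E Z^\beta<\infty$ for some $\beta>\max(1,1+\kappa-\theta_-)$.
\item[(III)] $\bar q=1+s$, $\Pp(q=1+s)=0$ and the model is light-tailed. Here
$\sigma=\infty$.
\item[(IV)] $\bar q<1+s$ and $\Pp(Z>x)\sim c_Zx^{-\beta}$ with $c_Z>0$,
$\beta>1$. Here $\sigma=\beta-1$.
\end{itemize}
Our first hypothesis is of the usual Cram\'er type.
\begin{itemize}
\item[(C1)] $0<\kappa<\infty$, and $\Phi(\alpha)$, $\E J^\alpha$, $\E Z^\alpha$,
$\E q^\alpha$ are finite for some $\alpha>\kappa$.
\end{itemize}
Since $\Phi$ is convex and $\Phi(0)\le0$, (C1) gives $\Phi<0$ on $(0,\kappa)$ and
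$\Phi(\kappa)=0$. Call $\theta_\pm$ \emph{critical} if
$\Lambda(\kappa,\theta_\pm)=0$. At least one of the two points is critical. Put
\[
\omega_-=\omega(\theta_0-1)\,\mathbf1(\theta_-\text{ is critical}),\qquad
\omega_+=\omega(\kappa-\sigma-\theta_0)\,\mathbf1(\theta_+\text{ is critical}).
\]
\begin{itemize}
\item[(C2)] Each critical point is real, and $\Lambda_g$ is finite near it.
\item[(C3)] If $\omega_+>0$, then $\log D$ is non-arithmetic. If $\omega_->0$,
then $\log A$ is non-arithmetic. If $\omega_+=\omega_-=0$, then $\log A$ is
non-lattice.
\end{itemize}
Both weights vanish exactly when $\kappa-\sigma<\theta_0<1$. Indeed, if they
vanish, a critical point equals $\theta_0$. As $\theta_0$ minimises $\Lambda_g$,
both points are then critical, which gives the two inequalities. The converse is
clear.

To state the constants, put $R_*(v)=(R(v)-v)^+$ in case (III) and $R_*=R$
otherwise. Define $R'_*$ likewise and let $\hat R(v)=A_1R_*'(v\Gamma_1)$. For
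$w>0$ let
\[
\phi(w)=\begin{cases}
\Pp\big(\sup_n(-M_n)>w\big)&\text{in case (I)},\\[1mm]
\lambda c_Z\sum_{n\ge1}\E\big(q_nG_{n-1}(\Pi_{n-1}J_n)^\beta(w+M_n)^{-\beta}\big)
&\text{in case (IV)}.
\end{cases}
\]
These are the only cases in which $\omega_+$ can be positive.

\begin{Th}\label{main}
Assume one of \emph{(I)--(IV)}, and \emph{(C1)--(C3)}. Let $u\to\infty$.

\noindent\emph{(a)} If $\kappa-\sigma<\theta_0<1$, then
\[
\Pp(T<\infty)\sim C_0\,u^{-\kappa}(\log u)^{-1/2},\qquad
C_0=\frac{I\;\E\Gamma^{\theta_0}}
{\kappa\sqrt{2\pi\Lambda_A'(\kappa)\Lambda_g''(\theta_0)}}\in(0,\infty),
\]
where $I=\int\E\big(R_*(e^y)^\kappa-\hat R(e^y)^\kappa\big)e^{-\theta_0y}\nu(dy)$.

\noindent\emph{(b)} Otherwise,
\[
\Pp(T<\infty)\sim(\omega_-C_-+\omega_+C_+)\,u^{-\kappa}.
\]
A term of weight zero is omitted. The remaining constants lie in $(0,\infty)$ and
are
\[
C_-=\frac{\lambda\,\E\Gamma\;\E J^\kappa\,\E Z^\kappa}{\kappa\Lambda_A'(\kappa)},
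\qquad C_+=\E\Gamma^{\kappa-\sigma}\lim_{w\to\infty}w^\kappa\phi(w).
\]
\end{Th}

Suppose that the hypotheses of Nyrhinen (2016, Theorem 3.2) hold, so that
$\theta_0\le0$. In case (I) we have $\kappa=\mathfrak r_1$, $\omega_+=1$ and
$\omega_-=0$. We recover \eqref{old} with $C>0$, and the absolutely continuous
component of $\log D$ assumed there is not needed. In cases (II)--(IV),
\eqref{old} only gives $o(u^{-\mathfrak r_1})$. Theorem \ref{main} gives the true
order, with $\kappa>\mathfrak r_1$ and correspondingly higher moment assumptions.

The constant $C_-$ is the run-off constant of Nyrhinen (2016, Theorem 3.3). That
theorem allows more general mixing variables than we do. For multiplicative
growth, however, its estimate now extends to companies that collect premiums, to
volumes that sometimes increase, and to $\kappa\le1$.

\subsection{The exceptional cases}

For light tails the hypotheses simplify as follows.

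\begin{Cor}\label{cor}
Let the model be light-tailed and $\log A$ non-lattice. If $\bar q\le1+s$, assume
$\Pp(g<0)>0$ and $\Pp(q=1+s)=0$. Then the conclusion of Theorem \ref{main} holds
whenever $0<\kappa<\infty$.
\end{Cor}

Indeed, one of (I)--(III) applies, and an infinite point can be critical only if
$\sigma=\infty$ and $g\ge0$. Note that $\E\log D<0$ implies $\kappa>0$, because
$\Phi(\alpha)\le\Lambda(\alpha,\alpha)$ for $\alpha\le1$.

The next theorem finds the exponent in the two excluded configurations and shows
that neither exclusion can be dropped. Put $p_0=\Pp(q=1+s)$ and
$p(x)=\Pp(0<1+s-q\le x)$.

\begin{Th}\label{exc}
Let the model be light-tailed, $\log A$ non-lattice and $\bar q\le1+s$. Define
$\kappa$ by \eqref{kappa} with
\begin{equation}\label{sigma}
\sigma=\sup\{x>0:\Lambda(2x,\theta_0\vee x)+\log p_0<0\}.
\end{equation}
If $\kappa\in(0,\infty]$, then $(\log u)^{-1}\log\Pp(T<\infty)\to-\kappa$. If
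$\kappa\in(0,\infty)$, then
\begin{equation}\label{fail}
u^\kappa(\log u)^{-k}\,\Pp(T<\infty)\to\infty\quad\text{for every }k
\end{equation}
in each of the following situations:
\begin{itemize}
\item[\emph{(i)}] $g\ge0$ a.s.\ and $p_0=0$;
\item[\emph{(ii)}] $p_0>0$, $\theta_-$ is not critical, and
$p(x)\log(1/x)\to\infty$ as $x\downarrow0$.
\end{itemize}
\end{Th}

We do not determine the factor $u^{o(1)}$ in the excluded configurations.

\section{An example}\label{example}

As in Nyrhinen (2016, Section 5), let $\log J=0.05$ and let $\log A$ be normal
with mean $-0.05$ and variance $0.1$. Let $\log\Gamma$ be normal with mean $m$
and variance $0.002$, and let $s>0$. Then $\theta_0=-500m$ and
$\mathfrak r_1=(0.05-m)/0.051$. Theorem \ref{main} gives the following estimates,
with $m_Z=1$ and decimal exponents rounded.
\begin{center}
\begin{tabular}{|r|l|l|c|l|}\hline
$m$&$q$&$Z$&$\mathfrak r_1$&$\Pp(T<\infty)\sim$\\\hline
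$0.02$&gamma&exponential&$0.588$&$C_+u^{-0.588}$\\
$0.02$&$1$&Pareto, $\beta=3$&$0.588$&$C_+u^{-1.237}$\\
$0.02$&$1$&Pareto, $\beta=13$&$0.588$&$\frac12C_+u^{-2}$\\
$0.02$&$1$&exponential&$0.588$&$C_0u^{-2}(\log u)^{-1/2}$\\
$-0.101$&gamma&exponential&$2.961$&$\frac{20}3\lambda u^{-2}$\\\hline
\end{tabular}
\end{center}
In the fourth row $1+\kappa-\theta_-=13$, so the third row shows that the moment
threshold in (II) cannot be lowered. In the last row, using \eqref{old} outside
its range would understate the risk by almost a full power of $u$.

Situation (ii) of Theorem \ref{exc} also occurs in this family. Choose $q$ as
required there, take $m=0.02$ and decrease the variance of $\log\Gamma$. Then
$\theta_0\to-\infty$ while $\sigma$ stays bounded, so $\theta_-$ is eventually not
critical.

\section{Proofs}\label{proofs}

We first state four lemmas, whose proofs close the section. The letter $c$
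denotes positive finite constants which may change from line to line. Under
$\Pp_{\alpha,\theta}$, the laws of $(i,r)$ and $g$ are reweighted by
$A^\alpha/\E A^\alpha$ and $\Gamma^\theta/\E\Gamma^\theta$. The walks $S$ and $H$
stay independent, with drifts $\Lambda_A'(\alpha)$ and $\Lambda_g'(\theta)$.

\begin{Lm}\label{mom}
Let $\alpha>0$ and let $\E J^\alpha$, $\E Z^\alpha$, $\E q^\alpha$ be finite. Take
$\sigma=0$. Alternatively, if $\bar q<1+s$ and $\Pp(Z>x)=O(x^{-\beta})$ with
$\beta>1\vee\alpha$, take $\sigma=\beta-1$. Then
\begin{equation}\label{one}
\E(B(v)^+)^\alpha\le cv\quad(v\le1),\qquad
\E(B(v)^+)^\alpha\le cv^{\alpha-\sigma}\quad(v\ge1).
\end{equation}
If $q$ is bounded, this holds conditionally on $(J,q)$ with an extra factor
$J^\alpha$. If $a\le1$, $b\ge\alpha-\sigma$, $\Lambda(\alpha,a)<0$ and
$\Lambda(\alpha,b)<0$, then for some $\rho<1$,
\begin{equation}\label{rem}
\E\Big(\sum_{k>n}\Pi_{k-1}B_k(v_k)^+\Big)^\alpha\le c\rho^n(v^a+v^b),
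\qquad n\ge0,\ v>0.
\end{equation}
In particular $\E R(v)^\alpha\le c(v^a+v^b)$, and $R(v)$ is continuous in
probability.
\end{Lm}

\begin{Lm}\label{edge}
Let the model be light-tailed and $\bar q\le1+s$. Let $\alpha>0$, $a\le1$,
$\Lambda(\alpha,a)<0$ and $\Lambda(\alpha,b)<0$. If $b<\alpha/2$, assume also
$p_0e^{\Lambda(2\alpha-2b,\alpha-b)}<1$. Then
$\E((R(v)-v)^+)^\alpha\le c(v^a+v^b)$ for $v>0$. If $p_0<1$, then $R(v)$ is
continuous in probability.
\end{Lm}

\begin{Lm}\label{tight}
Let $(J_k,\xi_k,\xi_k')$ be i.i.d.\ with $J\ge0$, and let $X_n,X_n'$ be the
partial sums of $\xi_k,\xi_k'$. Assume $0<\E\xi<\infty$, and that
$\E e^{-\delta\xi'}<1$ and $\E J^\delta e^{-\delta\xi'}<\infty$ for some
$\delta\in(0,1]$. Let $\tau=\inf\{n:X_n>t\}$. There is $K$ such that, for all
$t\ge0$, the event
\[
E=\Big\{X_\tau\le t+K,\ \ \sum_{k=1}^\tau(1+J_k)e^{X'_{k-1}}\le Ke^{X'_\tau}\Big\}
\]
has probability at least $3/4$.
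\end{Lm}

In our applications $\xi'$ has a positive mean and exponential moments near zero,
so the conditions involving $\delta$ hold for small $\delta$ by H\"older's
inequality.

A \emph{test function} is a $C^1$ function $\varphi$ with compact support in
$(0,\infty)$. Put $\hat\varphi=\int\varphi(z)z^{-\kappa-1}dz$.

\begin{Lm}\label{taub}
Let $\Theta$ be a measure on $(0,\infty)$ with $\Theta(u,\infty)<\infty$ for
$u>0$, and let $f(u)=u^\kappa(\log u)^\gamma$ with $\kappa>0$, $\gamma\ge0$.
Suppose that $f(u)\int\varphi(z/u)\Theta(dz)$ has a finite limit for every test
function. Then the limit is $\kappa C\hat\varphi$ for some $C\ge0$, and
$f(u)\Theta(u,\infty)\to C$.
\end{Lm}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We begin with three reductions. In case (II), replace $\sigma$ by $\beta-1$. Then
$\kappa-\sigma<\theta_-$, so $\theta_\pm$ and $\omega_\pm$ are unchanged, and so is
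$\Phi$ up to a point beyond $\kappa$. Next, if $\theta_0$ is infinite, replace it
by a real number of the same sign and large modulus. As $\Lambda_g$ is then
strictly monotone, this only moves a non-critical point, which stays
non-critical. Finally, in case (III), $\Pp(\Gamma>\sqrt u)$ decays faster than any
power. So in all cases it suffices to prove the estimates for
$\Pp(R_*(\Gamma)>u)$, with $\Gamma$ independent of $R_*$.

We also note that
\begin{equation}\label{drift}
\Lambda_A'(\kappa)>0\ \text{ if $\theta_-$ is critical},\qquad
\Lambda_A'(\kappa)+\Lambda_g'(\theta_+)>0\ \text{ if }\omega_+>0 .
\end{equation}
Each quantity is the derivative at $\kappa$ of one term of $\Phi$, and that term is
convex, negative on $(0,\kappa)$ and zero at $\kappa$.

\medskip\noindent\emph{Step 1. Moment bounds.}
Fix a small $\eps>0$ and put
\[
\alpha_0=\kappa-2\eps,\qquad b=\max(\alpha_0-\sigma,\theta_0-4\eps),\qquad
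a=\theta_-\wedge b.
\]
We check that $\Lambda(\alpha_0,b)<0$. If $\theta_0<\kappa-\sigma$, then
$b=\alpha_0-\sigma\ge\theta_0$, so $\Lambda(\alpha_0,b)\le\Phi(\alpha_0)<0$. If
$\theta_0\ge\kappa-\sigma$ and $\theta_0>1$, then $b\in[1,\theta_0]$, so
$\Lambda(\alpha_0,b)\le\Lambda(\alpha_0,1)<0$. In the remaining case
$\theta_\pm=\theta_0$ is critical and $\Lambda_g'(\theta_0)=0$. Hence
\begin{equation}\label{taylor}
\Lambda(\alpha_0,\theta)=-2\eps\Lambda_A'(\kappa)+O(\eps^2)<0
\quad\text{for }|\theta-\theta_0|\le4\eps,
\end{equation}
which includes $\theta=b$.

Let $m(v)=\E R_*(v)^{\alpha_0}$. Apply Lemma \ref{mom}, or Lemma \ref{edge} in case
(III), to the pairs $(\theta_-,\theta_0\vee(\alpha_0-\sigma))$ and $(a,b)$. This
gives
\begin{equation}\label{m}
m(v)+\E m(v\Gamma)\le cv^{\theta_-}\quad(v\le1),\qquad
m(v)+\E m(v\Gamma)\le cv^{b}\quad(v\ge1).
\end{equation}
We claim that for $|\alpha-\kappa|\le\eps/2$,
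\begin{equation}\label{key}
\E|R_*(v)^\alpha-\hat R(v)^\alpha|\le
\begin{cases}c(v+v^{\theta_0+\eps}),&v\le1,\\
c(v^{\alpha-\sigma}+v^{\theta_0-\eps}),&v\ge1,\end{cases}
\end{equation}
where $v^{\alpha-\sigma}$ is omitted in case (III). Let
$\delta=\alpha-\alpha_0\in[3\eps/2,5\eps/2]$. For $x,x'\ge0$ and real $z$,
\begin{align}
|((x+z)^+)^\alpha-x^\alpha|&\le c\big((z^+)^\alpha+|z|^\delta x^{\alpha_0}\big),
\label{el1}\\
|x^\alpha-x'^\alpha|&\le c|x-x'|^\delta(x^{\alpha_0}+x'^{\alpha_0}).\label{el2}
\end{align}
For \eqref{el1}, treat $|z|\le x$, $z>x$ and $z<-x$ separately; \eqref{el2} follows
from it. Put $R^\circ(v)=(B_1(v)+\hat R(v))^+$. We have
$\E|\X(\lambda vq)-\ell v|^\delta\le cv^\delta$ by Jensen's inequality, and
$\E J^\delta A^{\alpha_0}<\infty$ by H\"older's. So \eqref{el1} and independence
give
\begin{equation}\label{circ}
\E|R^\circ(v)^\alpha-\hat R(v)^\alpha|
\le c\,\E(B(v)^+)^\alpha+cv^\delta\,\E m(v\Gamma).
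\end{equation}
Outside case (III) we have $R_*=R^\circ$, and \eqref{key} follows from
\eqref{one} and \eqref{m}.

In case (III), $|R_*(v)-R^\circ(v)|\le v(1+D_1)$. Moreover, by Lemma \ref{edge},
\eqref{m} remains true for moments of order $t\alpha_0$ if $t>1$ is close to $1$.
For $v\le1$, \eqref{el2} and H\"older's inequality give
\begin{equation}\label{star}
\E|R_*(v)^\alpha-R^\circ(v)^\alpha|\le cv^{\delta+\theta_-/t}\le cv^{\theta_-+\eps}.
\end{equation}
Together with \eqref{circ}, this proves the first bound in \eqref{key}. For
$v\ge1$ we have $|R_*(v)-\hat R(v)|\le|B_1(v)|+v(1+D_1)$, and every $L^k$ norm of
the right side is $O(v)$. The same two inequalities now bound the left side of
\eqref{key} by $cv^{\delta+b/t}\le cv^{\theta_0-\eps}$.

\medskip\noindent\emph{Step 2. The renewal equation.}
For a test function $\varphi$, put $\Psi(u,v)=\E\varphi(R_*(v)/u)$ and
\[
h(u,v)=\Psi(u,v)-\E\Psi(u/A,v\Gamma)
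=\E\big(\varphi(R_*(v)/u)-\varphi(\hat R(v)/u)\big).
\]
Both functions are continuous. Since $z\mapsto\varphi(z^{1/\alpha})$ is Lipschitz,
\begin{equation}\label{h}
|h(u,v)|\le\E\big|\varphi(R_*(v)/u)-\varphi(\hat R(v)/u)\big|
\le cu^{-\alpha}\,\E|R_*(v)^\alpha-\hat R(v)^\alpha| .
\end{equation}
Also $|\Psi(u,v)|\le cu^{-\alpha_0}(v^a+v^b)$, so $\E\Psi(u/\Pi_n,vG_n)\to0$.
Iteration gives
\begin{equation}\label{series}
\Psi(u,v)=\sum_{n\ge0}\E h(u/\Pi_n,vG_n).
\end{equation}
Let $\Psi_-$ and $\Psi_+$ be the parts of this series coming from $vG_n\le1$ and
$vG_n>1$. The bounds below show that both converge absolutely.

\medskip\noindent\emph{Step 3. Small volumes.}
We prove that
\begin{equation}\label{minus}
u^\kappa\,\E\Psi_-(u,\Gamma)\to\omega_-\kappa C_-\hat\varphi .
\end{equation}
If $\theta_-$ is not critical, take $\alpha>\kappa$ close to $\kappa$ with
$\Lambda(\alpha,\theta_-)<0$. By \eqref{key} and \eqref{h},
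$|\Psi_-(u,v)|\le cu^{-\alpha}v^{\theta_-}$, so the limit is zero.

Let $\theta_-$ be critical, and put
$F(x,y)=e^{\kappa x-\theta_-y}h(e^x,e^y)\mathbf1(y\le0)$. Taking
$\alpha=\kappa\pm\eps/2$ in \eqref{h} gives $|F|\le ce^{-\eps|x|/2}$. With $X=S$
under $\Pp_{\kappa,\theta_-}$,
\[
u^\kappa\Psi_-(u,v)=v^{\theta_-}\G(\log u,\log v).
\]
If $\theta_0<1$, then \eqref{key} gives $F_\pm=0$. The limit is then zero by Lemma
\ref{ren}(a) and dominated convergence.

If $\theta_0\ge1$, then $\theta_-=1$, and we claim that locally uniformly in $u$,
\begin{equation}\label{single}
h(u,v)/v\to\lambda\,\E\varphi(JZ/u),\qquad v\to0 .
\end{equation}
By \eqref{star} we may replace $R_*$ by $R^\circ$. Split the expectation by the
number of claims in the first year. The event of no claim contributes
$O(v^{1+2\eps})$, by \eqref{el1} and \eqref{m}. Two or more claims have probability
$o(v)$, because $\E q<\infty$. Exactly one claim has probability $\lambda v+o(v)$.
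That event is independent of $J_1$, of $\hat R(v)$ and of the claim size $Z$. On
it, $R^\circ=(J_1(Z-\ell v)+\hat R(v))^+$, and $\hat R(v)\to0$ in probability. This
proves \eqref{single}. Thus $F_+=0$ and
$\int F_-=\lambda\,\E J^\kappa\,\E Z^\kappa\hat\varphi$. The drift $\Lambda_g'(1)$
of $H$ has the sign of $1-\theta_0$, so Lemma \ref{ren}(a) gives \eqref{minus}.

\medskip\noindent\emph{Step 4. Large volumes.}
We prove that
\begin{equation}\label{plus}
u^\kappa\,\E\Psi_+(u,\Gamma)\to\omega_+\kappa C_+\hat\varphi .
\end{equation}
If $\theta_+$ is not critical, take $\alpha>\kappa$ close to $\kappa$ and
$\theta=\theta_0\vee(\alpha-\sigma)$. Then $\Lambda(\alpha,\theta)<0$ and
$|\Psi_+(u,v)|\le cu^{-\alpha}v^\theta$. If $\theta_+$ is critical and
$\theta_0>\kappa-\sigma$, then $\theta_+=\theta_0$ and $\theta_-$ is critical too.
We argue as in Step 3 with $F=e^{\kappa x-\theta_0y}h(e^x,e^y)\mathbf1(y>0)$, for
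which $F_\pm=0$. In both situations the limit is zero.

Now let $\omega_+>0$, so that $\theta_+=\kappa-\sigma$ and $b=\alpha_0-\sigma$. We
first show that at the continuity points of $\phi$,
\begin{equation}\label{fluid}
v^\sigma\psi(wv,v)\to\phi(w),\qquad v\to\infty .
\end{equation}
By \eqref{rem}, $v^\sigma\Pp(R(v)-\max_{k\le n}Y_k(v)>\eta v)\le
c\rho^n\eta^{-\alpha_0}$ for $v\ge1$. So it suffices to prove the analogue of
\eqref{fluid} for a fixed horizon $n$. In case (I), this follows from
\eqref{split}, since $N_k/v\to0$ a.s.

In case (IV), condition on the environment. The terms $W_j=\Pi_{j-1}J_jN_j/v$ are
then independent and tend to zero in probability. By \eqref{KM},
\[
v^\sigma\Pp(W_j>x)\to\lambda c_Zq_jG_{j-1}(\Pi_{j-1}J_j)^\beta x^{-\beta}.
\]
Let $0<\eta<w/n$, and note that $M_j$ increases. The event
$\max_{k\le n}Y_k(v)>wv$ requires that $W_j>w+M_j-n\eta$ for some $j$, or that two
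terms exceed $\eta$. The latter has probability $O(v^{-2\sigma})$. Conversely, the
event occurs if $W_j>w+M_j+n\eta$ for some $j$ and the other terms lie in
$[-\eta,\eta]$. Letting $\eta\downarrow0$ identifies the conditional limit. By
Markov's inequality and \eqref{one}, $v^\sigma$ times the conditional probability
is at most $c\sum_{j\le n}(\Pi_{j-1}J_j)^{\alpha_0}(G_{j-1}^a+G_{j-1}^b)$ for
$v\ge1$. This is integrable, so \eqref{fluid} follows.

By \eqref{m}, both sides of \eqref{fluid} are at most $cw^{-\alpha_0}$ for $v\ge1$.
Hence $v^\sigma\Psi(wv,v)\to\Psi_\infty(w)=\int\varphi'(z)\phi(wz)\,dz$, locally
uniformly in $w$. Put $f(x)=e^{\kappa x}\Psi_\infty(e^x)$ and
\[
F(x,y)=e^{\kappa x+\sigma y}h(e^{x+y},e^y)\mathbf1(y>0).
\]
By \eqref{key} and \eqref{h}, $|F|\le ce^{-\eps|x|/2}$. With $X=S+H$ under
$\Pp_{\kappa,\theta_+}$,
\[
u^\kappa\Psi_+(u,v)=v^{\theta_+}\G(\log(u/v),\log v).
\]
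For $v\ge1$ we have
$v^\sigma|\Psi(wv/A,v\Gamma)|\le c(A/w)^{\alpha_0}(\Gamma^a+\Gamma^b)$. By dominated
convergence, $F(\cdot,y)$ tends locally uniformly to
\[
F_+(x)=f(x)-\E_{\kappa,\theta_+}f(x-X_1).
\]
Since $|f(x)|\le ce^{2\eps x}$ and
$\E_{\kappa,\theta_+}e^{-2\eps X_1}=e^{\Lambda(\alpha_0,b)}<1$, the series
$\sum_n\E_{\kappa,\theta_+}F_+(x-X_n)$ telescopes to $f(x)$. The key renewal
theorem gives $f(x)\to\mu^{-1}\int F_+$, where $\mu$ is the drift of $X$. By Lemma
\ref{taub}, $w^\kappa\phi(w)$ has a finite limit, and
$\mu^{-1}\int F_+=\kappa\hat\varphi\lim w^\kappa\phi(w)$. The drift of $H$ has the
sign of $\kappa-\sigma-\theta_0$, so Lemma \ref{ren}(a) gives \eqref{plus}.

By \eqref{minus}, \eqref{plus} and Lemma \ref{taub}, part (b) is proved apart from
$C_+>0$.

\medskip\noindent\emph{Step 5. Positivity of $C_+$.}
Apply Lemma \ref{tight} under $\Pp_{\kappa,\theta_+}$ with $X=X'=S+H$ and
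$t=\log w\ge0$. On $E$ we have $Y_\tau(v)\ge-\ell Kv\Pi_\tau G_\tau$ and
$w<\Pi_\tau G_\tau\le e^Kw$. Put $w_0=1+\ell K$ and
$\chi(v)=v^\sigma\psi(w_0v,v)$. Restarting after year $\tau$ and changing the
measure, we get
\begin{equation}\label{low}
\psi(wv,v)\ge\E\big((vG_\tau)^{-\sigma}\chi(vG_\tau);E\big)
\ge cw^{-\kappa}v^{-\sigma}\,\E_{\kappa,\theta_+}\big(\chi(vG_\tau);E\big).
\end{equation}
Let $v\to\infty$. Fatou's lemma gives $\phi(w)\ge cw^{-\kappa}\phi(w_0+1)$ at
continuity points. It remains to see that $\phi$ never vanishes. This is clear in
case (IV). In case (I), \eqref{drift} shows that $\Pp(D>1)>0$. So
$\{D>1,\ J(q-1-s)>\eta\}$ has positive probability for some $\eta>0$. If this event
occurs in each of the first $n$ years, then $-M_n\ge n\eta\lambda m_Z$.

\medskip\noindent\emph{Step 6. Proof of (a).}
Put $F(x,y)=e^{\kappa x-\theta_0y}h(e^x,e^y)$. Since $\kappa-\sigma<\theta_0<1$,
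\eqref{key} and \eqref{h} give $|F|\le ce^{-\eps|x|/2-\eps|y|}$. They also show that
$I$ converges absolutely and justify Fubini's theorem, which gives
$\iint F\,dx\,d\nu=I\hat\varphi$. With $X=S$ under $\Pp_{\kappa,\theta_0}$,
\eqref{series} reads
\begin{equation}\label{mid}
u^\kappa e^{-\theta_0y}\Psi(u,e^y)=\G(\log u,y).
\end{equation}
Lemmas \ref{ren}(b) and \ref{taub} yield
$u^\kappa\sqrt{\log u}\;\Pp(R_*(\Gamma)>u)\to C_0$.

To prove $I>0$, let $\phi_0(u)=\int\Pp(R_*(e^y)>u)e^{-\theta_0y}\nu(dy)$. This is
finite, because \eqref{taylor} and Lemma \ref{mom} or \ref{edge} give
$m(v)\le cv^{\theta_0\pm\eps}$. Integrate \eqref{mid} against $\nu$, which is
invariant under the steps of $H$. The key renewal theorem for $S$ and Lemma
\ref{taub} then give
\[
u^\kappa\phi_0(u)\to I/(\kappa\Lambda_A'(\kappa)).
\]
Now apply Lemma \ref{tight} under $\Pp_{\kappa,\theta_0}$ with $X=S$, $X'=S+H$ and
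$t=\log u$. On $E\cap\{1\le vG_\tau\le2\}$ we have
$u+v-Y_\tau(v)\le(1+2(1+\ell)K)\Pi_\tau$. Compound Poisson variables are unbounded,
so $\Pp(B(v')>1+2(1+\ell)K)\ge c$ uniformly in $v'\in[1,2]$. Hence on this event
$R_*(v)>u$ with conditional probability at least $c$. Integrating over $y=\log v$,
\[
\phi_0(u)\ge c\,\E(G_\tau^{\theta_0};E)
=c\,\E_{\kappa,\theta_0}(\Pi_\tau^{-\kappa};E)\ge cu^{-\kappa}.
\]
Thus $I>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{exc}]
The function in \eqref{sigma} is convex and non-positive at $0$, hence negative on
$(0,\sigma)$. Let $0<\alpha<\kappa$. Choose real $a\le1$ and $b$ with
$\Lambda(\alpha,a)<0$ and $\Lambda(\alpha,b)<0$. We can take
$b>\theta_0\vee(\alpha-\sigma)$ if $\theta_0<\infty$, and $b\ge\alpha/2$ otherwise.
If $b<\alpha/2$, then $\theta_0<\alpha-b<\sigma$. So Lemma \ref{edge} applies and
gives $\Pp(T<\infty)=O(u^{-\alpha})$.

For the lower bounds let $\kappa<\infty$. There are three possibilities.

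\medskip\noindent\emph{Case 1: $\theta_-$ is critical and real.}
Increasing $s$ decreases the ruin probability and leads to case (II) with the same
$\kappa$. Theorem \ref{main} gives the bound.

\medskip\noindent\emph{Case 2: $\theta_-=-\infty$ is critical.}
This includes (i). Now $p_g=\Pp(g=0)$ satisfies $p_g\E A^\kappa=1$. Fix an integer
$k\ge1$ and a number $L$ with $\Pp(0<g\le L)>0$. Apply Lemma \ref{tight} under
$\Pp_{\kappa,0}$ with $X=X'=S$ and $t=\log u$. Consider the event that exactly $k$
of $g_1,\dots,g_\tau$ lie in $(0,L]$ and the others vanish. Given the $(i_n,r_n)$,
it has probability at least $c\tau^kp_g^\tau$ if $\tau\ge k$. On it, with $v=1$, the
volume stays in $[1,(1+L)^k]$ up to year $\tau+1$. If $E$ also occurs, then
$u-Y_\tau(1)\le c\Pi_\tau$, and ruin follows with probability at least $c$, as in
Step 6. Therefore, for large $u$,
\[
\Pp(T<\infty)\ge p_g\psi(u,1)
\ge c\,\E_{\kappa,0}(\Pi_\tau^{-\kappa}\tau^k;E,\tau\ge k)
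\ge cu^{-\kappa}(\log u)^k .
\]
As $k$ is arbitrary, \eqref{fail} holds.

\medskip\noindent\emph{Case 3: $\theta_-$ is not critical.}
Then $\theta_+=\kappa-\sigma>\theta_0$ is critical, $\sigma<\infty$ and $p_0>0$.
Also $\sigma>0$, since otherwise
$\Phi(2x)\ge\Lambda(2x,\theta_0\vee x)\ge0$ for all $x>0$. By continuity,
$\Phi(2\sigma)\ge\Lambda(2\sigma,\theta_0\vee\sigma)=-\log p_0\ge0$. Hence
$\kappa\le2\sigma$ and $\sigma\ge\theta_+>\theta_0$. It follows that
$p_0e^{\Lambda(2\sigma,\sigma)}=1$, and by convexity both $H$ and $X=S+H/2$ have
positive drift under $\Pp_{2\sigma,\sigma}$.

The derivation of \eqref{low} remains valid, so we bound $\chi(v)$ from below for
large $v$. Apply Lemma \ref{tight} under $\Pp_{2\sigma,\sigma}$ with $X'=X$ and
$t=\frac12\log v$. Let $E'$ be the part of $E$ on which
\[
G_\tau\ge1,\qquad\tau\ge L^{-1}\log v,\qquad
\sum_{k\le\tau}\Pi_{k-1}G_{k-1}J_ke^{-Lk}\le1 .
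\]
For large $L$ and $v$ we have $\Pp_{2\sigma,\sigma}(E')\ge\frac12$. Thus
\[
\E(p_0^\tau;E')=\E_{2\sigma,\sigma}(e^{-2\sigma X_\tau};E')\ge cv^{-\sigma}.
\]
Require in addition that $1+s-q_k\le e^{-Lk}$ for all $k\le\tau$. This has
conditional probability $\prod_{k\le\tau}(p_0+p(e^{-Lk}))$. Given such an
environment, \eqref{split} shows that $Y_\tau(v)$ has mean at least
$-\lambda m_Zv$ and standard deviation at most
$c\sqrt v\sum_{k\le\tau}J_ke^{X_{k-1}}\le cv$. So for some constant $L'$,
$Y_\tau(v)\ge-L'v$ with probability at least $\frac12$.

The volume of year $\tau+1$ is $v'=vG_\tau\ge v$, and $\Pi_\tau\sqrt{v'}>v$. The
central limit theorem on $\{q=1+s\}$ gives $\Pp(B(v')>(L'+w_0)\sqrt{v'})\ge c$ for
large $v'$. Such a loss makes $Y_{\tau+1}(v)>w_0v$. Consequently
\[
\chi(v)\ge c\prod_{k\le(\log v)/L}\big(1+p(e^{-Lk})/p_0\big).
\]
The product is at least $1$, and under (ii) it grows faster than every power of
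$\log v$.

Return to \eqref{low}. There $H$ has positive drift, so for some $\eta>0$ we have
$G_\tau\ge w^\eta$ with probability tending to one as $w\to\infty$. Use \eqref{low}
with $w=u/v$ and with $v$ in a compact set which $\Gamma$ hits with positive
probability. We get $\Pp(T<\infty)\ge cu^{-\kappa}$, and \eqref{fail} under (ii).
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{ren}]
(a) The expected number of visits of $X$ to a unit interval is bounded, so $\G$ is
bounded. By dominated convergence, $\G(\cdot,y)$ tends locally uniformly to
$\G_\pm=\sum_n\E F_\pm(\cdot-X_n)$ as $y\to\pm\infty$. The key renewal theorem gives
$\G_\pm(x)\to\mu^{-1}\int F_\pm$.

Fix $K$ and let $\tau=\inf\{n:X_n>x-K\}$. Then
\[
\G(x,y)=\E\G(x-X_\tau,y+H_\tau)+O(e^{-\eps K}).
\]
Overshoots are tight, so $\Pp(x-X_\tau\notin[K/2,K])\to0$ as $K\to\infty$, uniformly
in $x\ge K$. As $x\to\infty$ we have $\tau/x\to1/\mu$. Hence $|H_\tau|\to\infty$ in
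probability and $\Pp(H_\tau>0)\to\omega(\E H_1)$, by the strong law if $\E H_1\ne0$
and by Anscombe's theorem if $\E H_1=0$. Let $x\to\infty$ and then $K\to\infty$.

(b) By the local limit theorem, $\Pp(H_n\in[y,y+1])\le cn^{-1/2}$. The times
$n<x/(2\mu)$ contribute an exponentially small amount to the visits of $X$ to
$[x,x+1]$. So the expected number of visits of $(X,H)$ to $[x,x+1]\times[y,y+1]$ is
at most $c(1+x^+)^{-1/2}$. Since $x/(1+(x-j)^+)\le1+|j|$, we obtain
\[
\sqrt x\,|\G(x,y)|\le c\sum_{j,k\in\mathbb Z}(1+|j|)^{1/2}
\sup_{[j,j+1]\times[k,k+1]}|F| .
\]
This proves boundedness. By approximation it also reduces the limit to
$F=f_1(x)f_2(y)$, with $f_1,f_2$ continuous and compactly supported. By invariance
of $\nu$ we may take $y=0$.

Consider the window $|n-x/\mu|\le K\sqrt x$. Doob's inequality for
$\exp(\pm X_n/\sqrt x)$ shows that, for large $x$, the probability that
$x-X_n\in\operatorname{supp}f_1$ for some $n$ outside the window is at most
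$ce^{-\mu K}$. By the strong Markov property and the bounds above, these times
contribute at most $ce^{-\mu K}x^{-1/2}$. Inside the window, the local limit theorem
shows that the $n$th term is
\[
(2\pi n\,\E H_1^2)^{-1/2}\,\mathfrak n_n(x)\,\nu_n(f_2)\int f_1+o(1/x).
\]
Here $\nu_n=\nu$ if $H_1$ is non-lattice, and $\nu_n=d\sum_k\delta_{na+kd}$ if
$H_1\in a+d\mathbb Z$ with $d$ maximal. Averages of $\nu_n(f_2)$ over long blocks
converge to $\nu(f_2)$, uniformly in the position of the block. This follows from
periodicity if $a/d$ is rational and from Weyl's equidistribution theorem otherwise.
The weights $\mathfrak n_n(x)$ are asymptotically constant on blocks of fixed length.
Their sum over the window tends to $1/\mu$ as $x\to\infty$ and then $K\to\infty$.
Since $n\sim x/\mu$, the result follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{mom}]
Let $\mathcal N$ be Poisson with mean $y$. Jensen's or Minkowski's inequality gives
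$\E\X(y)^\alpha\le c\,\E\mathcal N^\alpha$. The last moment is at most
$y\wedge y^\alpha$ for $\alpha\le1$, and at most $c(y+y^\alpha)$ for $\alpha>1$. This
proves \eqref{one} for $v\le1$, and for $\sigma=0$.

For $\sigma=\beta-1$ and $v\ge1$, put $y=\lambda\bar qv$. Then $\ell v-m_Zy=\eta v$
with $\eta>0$. Following Fuk and Nagaev (1971), remove the jumps above $x/k$ and
apply Bennett's inequality to the rest. With $1<\beta'<2\wedge\beta$,
\[
\Pp(\X(y)-m_Zy>x)\le y\Pp(Z>x/k)
+\Big(\frac{eky\,\E(Z^2;Z\le x/k)}{x^2}\Big)^k
\le cvx^{-\beta}+c(vx^{-\beta'})^k .
\]
For a large fixed $k$, this is at most $cvx^{-\beta}$ when $x\ge\eta v$. Hence
\[
\E((\X(y)-\ell v)^+)^\alpha\le cv\int_0^\infty z^{\alpha-1}(z+\eta v)^{-\beta}dz
=cv^{\alpha+1-\beta}.
\]
This proves \eqref{one}. The conditional version follows by replacing $q$ with
$\bar q$.

By \eqref{one}, $\E(B(v)^+)^\alpha\le c(v^a+v^b)$. So the $k$th term in \eqref{rem}
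has $\alpha$th moment at most $c\rho^k(v^a+v^b)$. Sum by subadditivity if
$\alpha\le1$ and by Minkowski's inequality otherwise. Each $Y_n$ is a.s.\ continuous
at a given $v$, and the bound \eqref{rem} is locally uniform in $v$. This gives
continuity in probability.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{edge}]
The idea is to spread the profit of a year with low intensity over the years that
follow it. Put $t=\max(\alpha,2\alpha-2b)$ and $\theta=b+t-\alpha\ge t/2$. By
assumption $p_0e^{\Lambda(t,\theta)}<1$. Choose $\eta>0$ so that
$p_\eta=\Pp(q\ge1+s-\eta)$ satisfies $p_\eta e^{\Lambda(t,\theta)}<1$, and so that
$p_\eta<1$ if $p_0<1$.

Call year $j\ge1$ \emph{good} if $q_j<1+s-\eta$, and call year $0$ good. Let $j(k)$ be
the last good year not after $k$. Put $x_0=v$ and
$x_j=\eta\lambda m_Z\Pi_{j-1}J_jv_j$ for $j\ge1$. With $\gamma_l=1/((l+1)(l+2))$, let
\[
\zeta_k=\big(\Pi_{k-1}J_kN_k-\gamma_{k-j(k)}x_{j(k)}\big)^+ .
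\]
Since $\sum_{l\ge0}\gamma_l=1$, \eqref{split} gives $R(v)-v\le\sum_k\zeta_k$.

As in Lemma \ref{mom}, $\E(\zeta_k^\alpha;v_k\le1)\le cv^ae^{k\Lambda(\alpha,a)}$. On
$\{v_k>1\}$, all cumulants of $N_k$ given the environment are $O(v_k)$, and the mean
is zero. So the conditional moment of $|N_k|$ of order $t$ is at most
$cv_k^{t/2}\le cv_k^\theta$. Next, $((z-x)^+)^\alpha\le x^{\alpha-t}|z|^t$ for $x>0$.
The event $\{j(k)=j\}$ depends only on the $q_n$ and has probability at most
$p_\eta^{k-j}$. Therefore, for $0\le j\le k$,
\begin{align*}
\E(\zeta_k^\alpha;v_k>1,j(k)=j)
&\le c\gamma_{k-j}^{\alpha-t}p_\eta^{k-j}\,
\E\big(x_j^{\alpha-t}(\Pi_{k-1}J_k)^tv_k^\theta\big)\\
&\le cv^b\gamma_{k-j}^{\alpha-t}\big(p_\eta e^{\Lambda(t,\theta)}\big)^{k-j}
e^{j\Lambda(\alpha,b)} .
\end{align*}
Summing over $j$ gives $\E\zeta_k^\alpha\le c\rho^k(v^a+v^b)$ with $\rho<1$, and the
moment bound follows.

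If $p_0<1$, the first good year $j$ after $n$ is finite and does not depend on $v$.
We have $R(v)-\max_{k<j}Y_k(v)\le\sum_{k>n}\zeta_k$, so continuity follows as in
Lemma \ref{mom}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{tight}]
By tightness of overshoots, choose $L$ with $\Pp(X_\tau>t+L)\le\frac18$ for all
$t\ge0$. Let $\Sigma_n=\sum_{k\le n}(1+J_k)e^{X'_{k-1}-X'_n}$. Then
\[
\E(\Sigma_\tau^\delta;X_\tau\le t+L)\le\sum_{l\ge1}\sum_{k\ge1}
\E\big((1+J_k)^\delta e^{-\delta(X'_{k-1+l}-X'_{k-1})};\,t<X_{k-1+l}\le t+L\big).
\]
The steps $k,\dots,k-1+l$ are independent of $X_{k-1}$, and their joint law does not
depend on $k$. Condition on them and sum over $k$. The expected number of visits of
$X$ to an interval of length $L$ is bounded. So the right side is at most
$c\sum_l\E((1+J_1)^\delta e^{-\delta X_l'})<\infty$, uniformly in $t$. Markov's
inequality finishes the proof.
\end{proof}

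\begin{proof}[\bf Proof of Lemma \ref{taub}]
The measures $f(u)\Theta(u\,\cdot)$ converge vaguely on $(0,\infty)$. Since $f$ is
regularly varying, the limit is homogeneous of degree $-\kappa$, so it equals
$\kappa Cz^{-\kappa-1}dz$. Thus $f(u)\Theta(u,2u]\to C(1-2^{-\kappa})$. Sum over the
intervals $(2^ju,2^{j+1}u]$, using $f(u)/f(2^ju)\le2^{-j\kappa}$ and dominated
convergence.
\end{proof}

\section*{References}
{\small\parindent=0pt\parskip=3pt

Damek, E. and S. Mentemeier (2025). Hidden regular variation for stochastic
recursions with diagonal matrices. arXiv:2510.23130.

Daykin, C. D., T. Pentik\"ainen and M. Pesonen (1994). \emph{Practical Risk Theory
for Actuaries}. London: Chapman \& Hall.

Feller, W. (1971). \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II (2nd ed.). New York: Wiley.

Fuk, D. Kh. and S. V. Nagaev (1971). Probability inequalities for sums of
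independent random variables. \emph{Theory Probab. Appl.} {\bf16}, 643--660.

Geiger, J., G. Kersting and V. A. Vatutin (2003). Limit theorems for subcritical
branching processes in random environment. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} {\bf39}, 593--620.

Goldie, C. M. (1991). Implicit renewal theory and tails of solutions of random
equations. \emph{Ann. Appl. Probab.} {\bf1}, 126--166.

Gut, A. (2009). \emph{Stopped Random Walks} (2nd ed.). New York: Springer.

Kl\"uppelberg, C. and T. Mikosch (1997). Large deviations of heavy-tailed random
sums with applications in insurance and finance. \emph{J. Appl. Probab.} {\bf34},
293--308.

Nyrhinen, H. (2001). Finite and infinite time ruin probabilities in a stochastic
economic environment. \emph{Stoch. Proc. Appl.} {\bf92}, 265--285.

Nyrhinen, H. (2010). Economic factors and solvency. \emph{Astin Bulletin} {\bf40},
889--916.

Nyrhinen, H. (2016). On real growth and run-off companies in insurance ruin theory.
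\emph{Adv. Appl. Probab.} {\bf48}, 903--925. Theorem and section numbers refer to
arXiv:1511.01763.

Paulsen, J. (2008). Ruin models with investment income. \emph{Probab. Surv.} {\bf5},
416--434.

Promyslov, P. (2026a). Exact asymptotics of the ruin probability in the Sparre
Andersen model. arXiv:2605.30499.

Promyslov, P. (2026b). Ruin with premium flow in a non-homogeneous Sparre Andersen
model with investments: two dominance regimes. arXiv:2612.00560.

Stam, A. J. (1969). Renewal theory in $r$ dimensions I. \emph{Compositio Math.}
{\bf21}, 383--399.

Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional
distribution functions. \emph{Ann. Math. Statist.} {\bf36}, 546--551.
}
\end{document}
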